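\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Qbar}{\bar{\mathbb Q}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Ram}{\mathrm{Ram}}

\begin{document}

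\title[Ranks in Unramified Nonabelian Towers]
{The Rank of Elliptic Surfaces in Unramified Nonabelian Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ecal\to U$ be a non-isotrivial elliptic scheme over a curve
defined over a number field. We bound the geometric Mordell--Weil rank
on all \'etale covers of~$U$ whose Galois group has order prime
to~$p$, under an explicit condition on the ramification at~$p$ of the
critical values of the $j$-invariant. For a $p$-adically open set of
surfaces, with base curves of every genus, the bound is zero. This
extends Shioda's theorem on elliptic modular surfaces. We also prove
that every non-isotrivial~$\Ecal$ has explicit quadratic twists whose
rank is zero throughout the prime-to-$p$ tower. The results are
unconditional.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about an elliptic surface is how many new sections it
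can acquire when its base is replaced by an unramified cover. Let
$C/\Qbar$ be a smooth projective curve of genus~$g$, let $\Ecal$ be an
elliptic curve over $\Qbar(C)$ with nonconstant $j$-invariant, let
$S\subset C$ be a finite set containing the places of bad reduction,
and put $U=C\setminus S$. Silverman~\cite{Silverman} bounded the
arithmetic rank on unramified abelian covers of~$C$ and asked whether
it can go to infinity. Ellenberg~\cite{Ellenberg} posed the question
for general Galois towers over~$U$, and Corvaja and Zannier posed it
for the tower of all \'etale covers (see \cite[Section~1]{DT}).

Dolce and Tropeano~\cite{DT} have recently proved that the rank is
bounded on the abelian covers of~$U$. They also found an~$\Ecal$ whose
rank is unbounded in a tower of Galois covers of $2$-power degree. So
for nonabelian towers the answer depends on~$\Ecal$, and one needs a
criterion for boundedness. We give two such criteria. They apply to
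all \emph{prime-to-$p$ covers}, meaning connected finite \'etale covers
$U'\to U$ whose Galois closure has degree prime to~$p$. These form a
tower whose Galois group is the prime-to-$p$ completion of a free
group.

Let $d$ be the degree of $j:C\to\PP^1$. Put $w_0=3$, $w_{1728}=2$, and
$w_\xi=1$ for all other $\xi\in\Qbar$, and define
$$
  \delta(\xi)=\frac{d}{w_\xi}-\bigl|\{z\in U: j(z)=\xi\}\bigr|\ge0.
$$
This measures the failure of~$U$ to be an \'etale cover of the moduli
stack of elliptic curves above~$\xi$. The Hurwitz formula gives
$\sum_\xi\delta(\xi)=2g-2+|S|-d/6$.

For a prime~$p$, let $W$ be the ring of Witt vectors of~$\bar\FF_p$.
Embed $\Qbar$ in an algebraic closure~$\KK$ of $W[1/p]$, and normalize
the valuation by $v(p)=1$. We call~$p$ \emph{good} if $p\ge5$, the
monodromy group of~$j$ has order prime to~$p$, and the elements of
$\{0,1728\}\cup\{\xi:\delta(\xi)>0\}$ are integral with distinct
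reductions. All but finitely many primes are good.

\begin{definition}
Numbers $\xi_1,\dots,\xi_r\in\KK$ are \emph{independently ramified} if
$\xi_i=a_i+t_i$ with $a_i\in W$ and $v(t_i)>1$, and every power series
in $W[[T_1,\dots,T_r]]$ that vanishes at $(t_1,\dots,t_r)$ lies in the
ideal $(p)+(T_1,\dots,T_r)^2$.
\end{definition}

This holds, for instance, if $v(t_i)=1+i/(r+1)$. It holds on an open
dense subset of each polydisc $v(\xi_i-a_i)>1$
(Lemma~\ref{lemma:dense}).

\begin{theorem}
\label{theorem:main}
Let $p$ be a good prime, and let $\xi_1,\dots,\xi_r\notin\{0,1728\}$
be independently ramified numbers with $0<\delta(\xi_i)<d/12$. Assume
that every other~$\xi$ with $\delta(\xi)>0$ lies in~$W$. If $U'\to U$
is a prime-to-$p$ cover of degree~$n$ over which $\Ecal[4]$ is
rational, then
$$
  \rank\Ecal(\Qbar(U'))\le
  n\Bigl(2g-2+|S|-\frac d6-\sum_{i=1}^r\delta(\xi_i)\Bigr).
$$
In particular, if $\delta$ vanishes outside $\{\xi_1,\dots,\xi_r\}$,
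then $\Ecal$ has rank zero on every prime-to-$p$ cover of~$U$.
\end{theorem}

The condition on $\Ecal[4]$ can always be met by a further cover of
degree dividing~$48$. Without the last sum, the inequality is the
classical bound coming from the Hodge number~$h^{1,1}$. Thus the
theorem says that the ramified critical values contribute nothing to
the rank, however complicated the cover. When $\delta$ is identically
zero we may take $r=0$ and choose~$p$ after the cover, and we recover
Shioda's theorem~\cite{Shioda} that elliptic modular surfaces have
rank zero. The constant $1/12$ is best possible
(Remark~\ref{remark:sharp}).

Unlike modular surfaces, the surfaces in the last assertion move in
families. By the Riemann existence theorem, the~$\xi_i$ may be varied
freely without changing the topological type of~$\Ecal$. So in each
such family, and in each polydisc as above on which~$p$ is good, the
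surfaces with positive rank on \emph{some} prime-to-$p$ cover have
nowhere dense parameters.

\begin{example}
Let $g\ge0$ and $r=2g+2$. Let $N$ be a product of distinct primes, all
large in terms of~$g$, and take
$$
  C: s^2=\prod_{i=1}^{r}\bigl(\kappa-i-1-N^{1+i/(r+1)}\bigr),
  \qquad \Ecal: y^2=x(x-1)(x-\kappa^2),
$$
with $S$ the set of bad places. Here $d=24$, and $\delta$ equals~$1$
at the $j$-invariants of the~$r$ branch points and vanishes elsewhere.
Hence $\Ecal$ has rank zero on every Galois \'etale cover of~$U$ whose
degree is not divisible by~$N$.
\end{example}

Our second result places no condition on the $j$-invariant.

\begin{theorem}
\label{theorem:twist}
Let $\Ecal$ and $S$ be arbitrary, put $e=6g+3|S|$, and fix $b'\in U$.
Let $p>2e$ be a good prime such that the elements of
$$
  \Sigma_0=\{0,1728,j(b')\}\cup\{\xi:\delta(\xi)>0\}
$$
lie in~$W$ and have distinct reductions. \textup{(}This excludes only
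finitely many~$p$.\textup{)} Let $b\in U$ satisfy the following
conditions.
\begin{itemize}
\item[\upshape(i)]
$v(j(b)-a)>1/(p-1)$ for some $a\in W$ that is not congruent modulo~$p$
to an element of~$\Sigma_0$.
\item[\upshape(ii)]
$j(b)$ has degree at least~$e$ over $W[1/p]$.
\end{itemize}
Let $f\in\Qbar(C)$ have odd order exactly at~$b$ and~$b'$. Then the
quadratic twist~$\Ecal^f$ has rank zero on every prime-to-$p$ cover
of~$U$.
\end{theorem}

Such a function~$f$ always exists, because $\operatorname{Pic}^0(C)$
is divisible. In particular, the curve of unbounded rank in~\cite{DT}
has twists of rank zero in the same tower.

\begin{example}
For the Legendre curve we have $e=9$, and we may take $b'=-1$ and
$p=19$. Thus
$$
  (t+1)\bigl(t-3-\sqrt[9]{19}\,\bigr)\,y^2=x(x-1)(x-t)
$$
has rank zero on every Belyi cover of the $t$-line whose monodromy
group has order prime to~$19$.
\end{example}

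We compare these results with earlier work. The general bounds of
Silverman~\cite{Silverman}, Ellenberg~\cite{Ellenberg} and
P\'al~\cite{Pal} concern the rank over a number field and grow with
the cover. Ellenberg also proves boundedness in certain $p$-adic Lie
towers under a hypothesis on a Galois representation. For very general
complex surfaces there are vanishing theorems of Cox~\cite{Cox} and
Ulmer~\cite{Ulmer}, but these discard countably many subvarieties of
the parameter space, and possibly all of its algebraic points. Maulik
and Poonen~\cite{MP} show that the jumping locus of the Picard number
in a single family is $p$-adically nowhere dense, which handles
finitely many covers at a time. What is new here is the uniformity in
the cover. We know of no earlier example over a number field, apart
from those derived from modular surfaces, with bounded rank on all
prime-to-$p$ covers.

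The proofs begin by reducing a section modulo~$p$. A prime-to-$p$
cover has good reduction, so the locus over which the reduced section
deforms is cut out by power series with coefficients in~$W$. If this
locus contains a ramified point, then it contains an infinitesimal
motion of the branch points. The obstruction to such a motion is
concentrated above the branch points, and it is controlled by a
comparison of degrees in which both sides scale with the cover.

Several ingredients are borrowed. The use of lifting obstructions to
bound Picard numbers appears in \cite{EJ,MP}.
Lemma~\ref{lemma:lifting}(b) is a version of a theorem of
Raynaud~\cite{Raynaud}. Section~\ref{section:modp2} adapts an
observation of Ogus~\cite{Ogus} on Chern classes of line bundles that
lift modulo~$p^2$, using the cocycles of Deligne and
Illusie~\cite{DI}. Section~\ref{section:twist} uses Manin's
map~\cite{Manin} and its behavior in characteristic~$p$, which was
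studied by Voloch~\cite{Voloch}.

Two limitations should be noted.
\begin{itemize}
\item
We prove nothing about covers with wild reduction at~$p$.
\item
Our hypotheses require ramification at~$p$ in the field of definition,
so they give nothing new for surfaces defined over~$\QQ$. In particular,
we do not settle the general conjecture in~\cite{Silverman} that bounds
the rank in terms of the conductor.
\end{itemize}

\section{Setup for a Single Cover}
\label{section:setup}

\subsection{Notation}
Let $k=\bar\FF_p$ with $p\ge5$. On the projective line over~$W$ with
coordinate~$\kappa$, consider the elliptic curve
$$
  E: y^2=x(x-1)(x-\lambda),\qquad \lambda=\kappa^2.
$$
It has a semistable Weierstrass model, singular over the four
\emph{cusps} $\kappa=0,\pm1,\infty$. We write~$\Gcal$ for the smooth
locus of this model, which is a group scheme, and~$\omega$ for its
bundle of invariant differentials, which has degree~$1$. The same
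letters denote their pullbacks. The Kodaira--Spencer map
$\omega\to\omega^{-1}\otimes\Omega^1(\log\text{cusps})$ is an
isomorphism. The map from the $\kappa$-line to the $j$-line has
degree~$12$, is \'etale away from $0,1728,\infty$, and has
ramification indices $3$ and~$2$ over $0$ and~$1728$. Any elliptic
curve with rational $4$-torsion has the form~$E$, since the
differences of the roots of its cubic are squares.

In Sections~\ref{section:setup}--\ref{section:modp2} we fix the
following data.
\begin{itemize}
\item
A finite set $\Sigma\subset\PP^1(W)$ containing $0,1728,\infty$.
\item
Numbers $\xi_i=a_i+t_i$ for $1\le i\le r$, with $a_i\in W$ and
$v(t_i)>1/(p-1)$, such that the~$a_i$ and the points of~$\Sigma$ have
distinct reductions.
\item
A smooth connected projective curve $D/\Qbar$ and a nonconstant map
$\kappa:D\to\PP^1$, such that $j:D\to\PP^1$ is unramified outside
$\Sigma\cup\{\xi_1,\dots,\xi_r\}$ and has monodromy group of order
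prime to~$p$.
\end{itemize}
We put $R=W[[T_1,\dots,T_r]]$. We let $O\subset\KK$ be the ring of
integers of a finite extension of $W[1/p]$ containing the~$t_i$, to be
enlarged when necessary. It is an $R$-algebra through the map
$\theta:R\to O$ with $\theta(T_i)=t_i$. A bar denotes reduction to~$k$.

\subsection{Moving the Branch Points}

\begin{proposition}
\label{proposition:model}
\begin{itemize}
\item[\upshape(a)]
There are a smooth projective curve $\Dcal/R$ with connected geometric
fibers and a finite map $j:\Dcal\to\PP^1_R$ whose base change to~$\KK$
along~$\theta$ is the given cover. The map is \'etale away from the
sections in~$\Sigma$ and the sections $j=a_i+T_i$. Above these
sections it is given, \'etale locally, by an $m$th root of a local
equation, with $p\nmid m$. The map~$\kappa$, and all automorphisms
of~$D$ preserving it, extend to~$\Dcal$.
\item[\upshape(b)]
Fix~$i$, and make $A=k[T]/(T^e)$ an $R$-algebra by sending $T_i$
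to~$T$ and the other variables to~$0$. Over the complement of
$j=\bar a_i$ there is a unique isomorphism of covers
$\Dcal_A\cong\bar D\times_kA$ that is the identity modulo~$T$. It is
compatible with~$\kappa$ and with the automorphisms in~\textup{(a)}.
\end{itemize}
\end{proposition}
\begin{proof}
(a) This is Grothendieck's specialization theorem for the
prime-to-$p$ fundamental group, together with the relative form of
Abhyankar's lemma \cite[Expos\'e~XIII, Sections 2 and~5]{SGA1}.

(b) On this open set the two covers have the same branch divisor.
Away from that divisor, \'etale covers and their morphisms lift
uniquely to nilpotent thickenings. The resulting isomorphism extends
across the divisor, because two $m$th roots of the same local equation
that agree modulo~$T$ are equal.
\end{proof}

Along the node above a cusp of~$\Dcal$, the Weierstrass model has
local equation $x_1x_2=s^m$, where $s$ is a local equation of the
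cusp, $m\ge2$, and $p\nmid m$. Blowing up the singular sections
repeatedly gives a family $\Xcal\to\Dcal$ of minimal elliptic
surfaces, smooth and projective over~$R$. Its fiber over this cusp is
a cycle of~$m$ lines. For an $R$-algebra~$A$ we write
$$
  M(A)=\Gcal(\Dcal_A)
$$
for the group of sections of $\Xcal_A\to\Dcal_A$ that meet the
identity component of every fiber. The group $E(k(\bar D))$ is
finitely generated, and $M(k)$ is a subgroup of finite index prime
to~$p$.

\begin{proposition}
\label{proposition:extend}
If $O$ is large enough, then every $P\in E(\Qbar(D))$ has a positive
multiple that extends to an element of~$M(O)$.
\end{proposition}
\begin{proof}
The group $E(\Qbar(D))$ is finitely generated, so we may assume that
its points are defined over the fraction field of~$O$. Replace~$P$ by
a multiple that meets all identity components. Its closure
in~$\Xcal_O$ is a Cartier divisor. The special fiber of this divisor
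is $\bar P+V$, where $\bar P$ is a section and $V$ is effective and
vertical. Intersection numbers are preserved by specialization.

Let $\Theta_0,\dots,\Theta_{m-1}$ be the components of a singular
fiber in cyclic order, with $\Theta_0$ the identity component, and
suppose that $\bar P$ meets~$\Theta_a$. Then
$\sum_l l\,(V\cdot\Theta_l)=-a$. For any vertical divisor this sum is
divisible by~$m$, so $a=0$. Thus $V$ is orthogonal to every fiber
component, and it is therefore a sum of $h\ge0$ complete fibers. Every
section has self-intersection $-\deg\omega$, so the equality
$P^2=(\bar P+V)^2$ gives $h=0$. The closure of~$P$ is then finite and
birational over the normal scheme~$\Dcal_O$, so it is a section.
\end{proof}

\section{Elementary Results about Lifting Sections}

\begin{lemma}
\label{lemma:separable}
The curve~$E$ has no point of order~$p$ over a separable extension
of~$k(\bar D)$. A point of $E(k(\bar D))$ that is divisible by~$p$
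over a separable extension, not necessarily algebraic, lies in
$pE(k(\bar D))$.
\end{lemma}
\begin{proof}
If $Q$ is a rational point of order~$p$, then $E$ is the Frobenius
twist of $E/\langle Q\rangle$, so $j$ is a $p$th power. This is
impossible, since $dj\ne0$. A $p$th root as in the second statement is
algebraic, so it is defined over the separable closure. It is unique
there, and hence Galois invariant.
\end{proof}

\begin{lemma}
\label{lemma:lifting}
\begin{itemize}
\item[\upshape(a)]
For each $\bar P\in M(k)$ there is an ideal $I(\bar P)\subset R$ with
the following property. If $A$ is a complete Noetherian local
$R$-algebra with residue field~$k$, then $\bar P$ lifts to $M(A)$ if
and only if $I(\bar P)A=0$, and the lift is unique.
\item[\upshape(b)]
The reduction map $M(O)/pM(O)\to E(k(\bar D))/pE(k(\bar D))$ is
injective.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The functor~$M$ is represented by an open subscheme of the Hilbert
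scheme of $\Xcal/R$. The tangent space of its closed fiber at~$\bar P$
is $H^0(\bar D,\omega^{-1})=0$. So its completed local ring
at~$\bar P$ is a quotient $R/I(\bar P)$.

(b) Let $P\in M(O)$ and suppose that $\bar P=p\bar Q$. Then
$\bar Q\in M(k)$, because the index of $M(k)$ is prime to~$p$. Let
$J=(p,t_1,\dots,t_r)\subset O$. The map $R\to O/J$ factors
through~$k$, so $\bar Q$ has a lift $Q_J\in M(O/J)$, and
$pQ_J=P\bmod J$ by uniqueness.

On the formal completion of~$\Dcal_O$, the local lifts of~$Q_J$ form a
torsor under the sheaf of sections of~$\Gcal$ that vanish modulo~$J$.
Since $v(J)>1/(p-1)$, the formal logarithm identifies this sheaf with
$J\omega^{-1}\cong\omega^{-1}$. The class of the torsor is killed
by~$p$, because $pQ_J$ lifts. But $H^1(\omega^{-1})$ is torsion free
over~$O$, since $H^0(\bar D,\omega^{-1})=0$. So the torsor is trivial.
By~(a), $\bar Q$ lifts to some $Q\in M(O)$, and $pQ=P$.
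\end{proof}

In particular, $M(O)$ injects into $M(k)$ and is finitely generated.
If $P\in M(O)$, then
\begin{equation}
  \label{eqn:ideal}
  I(\bar P)\subset\ker\theta.
\end{equation}

\section{Sections That Survive the Motion of a Branch Point}

Fix~$i$ and put $t=j-\bar a_i$. Let $z\in\bar D$ lie above~$\bar a_i$,
with ramification index~$m_z$, and choose a formal coordinate~$u$
at~$z$ with $u^{m_z}=t$. The $\kappa$-line is \'etale over~$\bar a_i$,
so near~$z$ the scheme~$\Gcal$ comes from an elliptic curve over
$k[[t]]$. Given $\bar P\in M(k)$, choose $P_z\in\Gcal(k[[t]])$ passing
through $\bar P(z)$, taking $P_z=0$ if $\bar P(z)=0$. Let
$$
  \varphi_z(u)\in u\,k[[u]]
$$
be the value of the formal group parameter $x/y$ at $\bar P-P_z$.

\begin{proposition}
\label{proposition:motion}
Let $A=k[T]/(T^e)$ be as in
Proposition~\textup{\ref{proposition:model}(b)}, with $e\ge2$, and
assume that $\bar P$ lifts to $M(A)$.
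\begin{itemize}
\item[\upshape(a)]
If $\sum_z(m_z-1)<\deg\omega$, then $\varphi_z'(u)$ is divisible by
$u^{m_z-1}$ for every~$z$ above~$\bar a_i$.
\item[\upshape(b)]
Suppose that $p>2e$ and that $D$ has an involution~$\iota$
preserving~$\kappa$, with $\bar P\circ\iota=-\bar P$. Suppose that
every ramified~$z$ above~$\bar a_i$ satisfies $m_z=2$, $\iota(z)=z$
and $\bar P(z)=0$. Suppose finally that the fixed points of~$\iota$
not above~$\bar a_i$ are at least as numerous as these~$z$. Then
$\varphi_z(u)$ is divisible by $u^{2e-1}$ for every ramified~$z$
above~$\bar a_i$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $P$ be the lift, and let $\bar D^\circ$ be the complement of the
fiber above~$\bar a_i$. By Proposition~\ref{proposition:model}(b), we
may form the section $Q=P-\bar P$ over $\bar D^\circ\times_kA$. Suppose
that $Q\equiv0\pmod{T^n}$ for some $1\le n<e$, as is the case for
$n=1$. Modulo~$T^{n+1}$ we then have $Q=T^n\psi$ with
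$\psi\in H^0(\bar D^\circ,\omega^{-1})$. We compute the poles
of~$\psi$.

Write $m=m_z$. The completed local ring of~$\Dcal_A$ at~$z$ is
$A[[w]]$ with $w^m=t-T$. The trivialization identifies $A((w))$ with
$A((u))$ by
\begin{equation}
  \label{eqn:substitution}
  u=w\,(1+T/w^m)^{1/m}.
\end{equation}
Let $\Phi\in A[[w]]$ be the parameter of $P-P_z$. Both $k[[u]]$ and
$A[[w]]$ lie in the complete local ring $B=k[[u]][T/u^m]$. The formal
group law over~$B$ shows that the parameter of~$Q$ is $\Phi-\varphi_z$
times a unit of~$B$. The series~$\Phi$ has no polar part in~$w$. Hence,
when $\varphi_z(u)$ is expanded in~$w$ by~\eqref{eqn:substitution},
\begin{itemize}
\item[$(*)$]
the expansion has no polar part modulo~$T^n$, and its pole order
modulo~$T^{n+1}$ is the pole order of~$\psi$ at~$z$.
\end{itemize}
If $m=1$, then $u=w+T$, so $\psi$ is regular at~$z$.

(a) Take $n=1$. We have
$$
  \varphi_z(u)\equiv\varphi_z(w)+\frac Tm\,w^{1-m}\varphi_z'(w)
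  \pmod{T^2}.
$$
Thus $\psi$ has at most $\sum_z(m_z-1)<\deg\omega$ poles, counted with
multiplicity. Since it is a rational section of~$\omega^{-1}$, it is
zero. Now $(*)$ shows that $w^{1-m}\varphi_z'(w)$ has no pole.

(b) At a ramified~$z$ the involution sends $u$ to~$-u$, so
$\varphi_z=\sum_{l\ge0}c_lu^{2l+1}$. For $h\ge0$, the coefficient of
$w^{-2h-1}$ in its expansion is
$$
  \sum_{l\ge0}\binom{l+1/2}{l+h+1}c_l\,T^{l+h+1}.
$$
For $h=0$ and $l\le e-2$ the binomial coefficients are nonzero in~$k$,
since $p>2e$. So $(*)$ gives $c_l=0$ for $l\le n-2$. The polar part
modulo~$T^{n+1}$ is then a nonzero constant times $c_{n-1}T^nw^{-1}$,
and $\psi$ has at most a simple pole at~$z$.

The lift~$P$ is anti-invariant under~$\iota$, by uniqueness. So $\psi$
is anti-invariant, and it vanishes at each fixed point of~$\iota$
in~$\bar D^\circ$. If $\psi$ were nonzero, it would have at least as
many zeros as poles, although $\omega^{-1}$ has negative degree.
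Hence $\psi=0$, which gives $c_{n-1}=0$ and $Q\equiv0\pmod{T^{n+1}}$.
By induction on~$n$ we obtain $c_0=\dots=c_{e-2}=0$.
\end{proof}

\section{Sections That Lift Modulo $p^2$}
\label{section:modp2}

Let $\Tcal$ be the cokernel of the Kodaira--Spencer map
$\omega\to\omega^{-1}\otimes\Omega^1_{\bar D}(\log\text{cusps})$. All
ramification of~$\kappa$ is tame. So $\Tcal$ vanishes at the cusps,
and at any other point it has length $\nu-1$, where $\nu$ is the
ramification index of~$\kappa$. We make $W_2=W/p^2W$ an $R$-algebra by
sending every~$T_i$ to~$0$.

\begin{proposition}
\label{proposition:classes}
There is a map $\cl:M(k)\to H^0(\bar D,\Tcal)$ with the following
properties.
\begin{itemize}
\item[\upshape(a)]
If $z$ lies above~$\bar a_i$ and $u^{m_z-1}$ divides $\varphi_z'(u)$,
then the component of $\cl(\bar P)$ at~$z$ is zero.
\item[\upshape(b)]
If $\bar P_1,\dots,\bar P_\rho$ lift to $M(W_2)$ and are linearly
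independent in $E(k(\bar D))/pE(k(\bar D))$, then
$\cl(\bar P_1),\dots,\cl(\bar P_\rho)$ are linearly independent
over~$k$.
\end{itemize}
\end{proposition}
\begin{proof}
Write $\pi:X\to\bar D$ for the special fiber of~$\Xcal$, and let $Z$
be the union of the singular fibers of~$\pi$. Push forward the
sequence
$$
  0\to\pi^*\Omega^1_{\bar D}(\log\text{cusps})\to\Omega^1_X(\log Z)
  \to\pi^*\omega\to0.
$$
The connecting map is the Kodaira--Spencer map, which is injective. We
obtain $\pi_*\Omega^1_X(\log Z)=\Omega^1_{\bar D}(\log\text{cusps})$,
a sheaf with vanishing~$H^1$, and therefore an exact sequence
\begin{equation}
  \label{eqn:leray}
  0\to H^0(\bar D,\Tcal)\to H^1(X,\Omega^1_X(\log Z))\to k.
\end{equation}
The last map sends the class of a line bundle to its degree on a
fiber.

For $\bar P\in M(k)$, put $\Lcal(\bar P)=\Ocal_X((\bar P)-(0)-hF)$.
Here $F$ is the fiber over a cusp, and $h$ is chosen so that the
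degree on the zero section is~$0$. The degree on each fiber component
is also~$0$. Let $c(\bar P)\in H^1(X,\Omega^1_X)$ be the Chern class of
$\Lcal(\bar P)$. By~\eqref{eqn:leray}, its image in logarithmic
cohomology is an element $\cl(\bar P)$ of $H^0(\bar D,\Tcal)$.

(a) Away from the cusps, $\bar P$ is the pullback of the tautological
section of~$E$ over the total space of~$\Gcal$, which is a smooth
surface over~$k$. The class of the tautological section lies in the
cokernel of $\omega\to\omega^{-1}\otimes\Omega^1_\Gcal$, namely
$\omega^{-1}\otimes\Omega^1_{\Gcal/\PP^1}$. By functoriality, the
component of $\cl(\bar P)$ at~$z$ is a multiple of $d\varphi_z$
modulo~$dt$. This is zero by hypothesis.

(b) Suppose that $\sum_l c_l\cl(\bar P_l)=0$ with $c_l\in k$. We first
show that $\sum_l c_l\,c(\bar P_l)=0$. By the residue sequence, this
class is a $k$-linear combination of classes of components of~$Z$. It
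restricts to zero on each component, so the coefficients around each
$m$-gon have vanishing second differences. Since $p\nmid m$, they are
constant. The class is therefore pulled back from~$\bar D$, and it
vanishes because it restricts to zero on the zero section.

It remains to prove that the classes $c(\bar P_l)$ are independent.
The bundles $\Lcal(\bar P_l)$ lift to~$\Xcal_{W_2}$. Cover this scheme
by affine open sets on which the lifts are trivial, with transition
functions $f^l_{\alpha\beta}$. On each open set choose a
lift~$F_\alpha$ of the absolute Frobenius. As in~\cite{DI}, define
$p$-linear maps $\zeta_\alpha:\Omega^1_X\to\Omega^1_X$ and
$h_{\alpha\beta}:\Omega^1_X\to\Ocal_X$ by
$$
  \zeta_\alpha(df)=p^{-1}\,dF_\alpha^*\tilde f,\qquad
  h_{\alpha\beta}(df)=p^{-1}(F_\beta^*\tilde f-F_\alpha^*\tilde f),
$$
where $\tilde f$ is any lift of~$f$. They satisfy
$\zeta_\beta-\zeta_\alpha=dh_{\alpha\beta}$ and
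$h_{\alpha\beta}+h_{\beta\gamma}=h_{\alpha\gamma}$. The values
of~$\zeta_\alpha$ are closed, and $\mathsf C\zeta_\alpha$ is the
identity, where $\mathsf C$ is the Cartier operator.

Put $\eta^l_{\alpha\beta}=\dlog f^l_{\alpha\beta}\bmod p$, and define
$g^l_{\alpha\beta}$ by
$F_\alpha^*f^l_{\alpha\beta}=(f^l_{\alpha\beta})^p(1+pg^l_{\alpha\beta})$.
Differentiating this equation, and applying~$F_\alpha^*$ to the
cocycle relation for the~$f^l_{\alpha\beta}$, we find that
\begin{equation}
  \label{eqn:cocycles}
  \zeta_\alpha(\eta^l_{\alpha\beta})
     =\eta^l_{\alpha\beta}+dg^l_{\alpha\beta},\qquad
  g^l_{\alpha\beta}+g^l_{\beta\gamma}-g^l_{\alpha\gamma}
     =h_{\alpha\beta}(\eta^l_{\beta\gamma}).
\end{equation}
A relation among the $c(\bar P_l)$ means that
$\sum_l c_l\eta^l_{\alpha\beta}=\sigma_\beta-\sigma_\alpha$ for some
$1$-forms~$\sigma_\alpha$. Applying~$\zeta_\alpha$ gives
\begin{equation}
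  \label{eqn:frobenius}
  \sum_l c_l^p\,\eta^l_{\alpha\beta}
   =\zeta_\beta(\sigma_\beta)-\zeta_\alpha(\sigma_\alpha)
     -db_{\alpha\beta},
\end{equation}
where
$b_{\alpha\beta}=h_{\alpha\beta}(\sigma_\beta)
+\sum_l c_l^p\,g^l_{\alpha\beta}$. By~\eqref{eqn:cocycles},
$$
  b_{\alpha\beta}+b_{\beta\gamma}-b_{\alpha\gamma}
  =h_{\alpha\beta}(\sigma_\beta-\sigma_\gamma)
   +h_{\alpha\beta}(\sigma_\gamma-\sigma_\beta)=0.
$$
So $(b_{\alpha\beta})$ defines a class in $H^1(X,\Ocal_X)$. This group
equals $H^1(\bar D,\Ocal_{\bar D})$, because
$R^1\pi_*\Ocal_X=\omega^{-1}$ has no sections. On a curve, the map
$d:H^1(\Ocal)\to H^1(\Omega^1)$ is zero. Hence~\eqref{eqn:frobenius}
says that $(c_l^p)$ is again a relation. The space of relations is
thus stable under Frobenius, so it has a basis in~$\FF_p^\rho$.

Now let $(c_l)$ be a relation with coefficients in~$\FF_p$, which we
represent by integers. Let $\Lcal=\bigotimes\Lcal(\bar P_l)^{c_l}$,
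with transition functions~$f_{\alpha\beta}$. We restrict to the
generic fiber of~$\pi$, still using differentials over~$k$. There we
can write $b_{\alpha\beta}=b_\beta-b_\alpha$. The closed forms
$\tau_\alpha=\zeta_\alpha(\sigma_\alpha)-db_\alpha$ satisfy
$$
  \mathsf C\tau_\alpha=\sigma_\alpha,\qquad
  \tau_\beta-\tau_\alpha=\dlog f_{\alpha\beta}
   =\sigma_\beta-\sigma_\alpha.
$$
So the forms $\tau_\alpha-\mathsf C\tau_\alpha$ glue to a global
$1$-form. By the injectivity of the Kodaira--Spencer map, this form is
$a\dlog j$ for some $a\in k(\bar D)$. Pass to the separable extension
generated by a root~$a_1$ of $a_1^p-a_1=a$. Then
$\tau_\alpha-a_1^p\dlog j$ is fixed by~$\mathsf C$. By Cartier's
theorem it equals $\dlog s_\alpha$ for a unit~$s_\alpha$, after the
covering is refined. The units $f_{\alpha\beta}s_\alpha/s_\beta$ have
zero differential, so they are $p$th powers. Thus $\Lcal$ becomes a
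$p$th power on the generic fiber, that is, $\sum c_l\bar P_l$ becomes
divisible by~$p$. By Lemma~\ref{lemma:separable} it lies in
$pE(k(\bar D))$, so every~$c_l$ is zero.
\end{proof}

\section{An Upper Bound for the Rank}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $D$ be the smooth compactification of~$U'$. Since $\Ecal[4]$ is
rational over~$D$, the pullback of~$\Ecal$ is the pullback of~$E$ by a
map $\kappa:D\to\PP^1$, and $\deg\omega=nd/12$. The monodromy group of
$j:D\to\PP^1$ embeds in the wreath product of those of $D\to C$ and
$C\to\PP^1$, so its order is prime to~$p$. Let $\Sigma$ consist of
$0,1728,\infty$ and the numbers $\xi\notin\{\xi_1,\dots,\xi_r\}$ with
$\delta(\xi)>0$. We are then in the situation of
Section~\ref{section:setup}.

Each point of~$U$ has $n$ preimages in~$D$. So for $\xi\ne\infty$, the
ramification indices~$\nu_z$ of~$\kappa$ satisfy
\begin{equation}
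  \label{eqn:ramification}
  \sum_{j(z)=\xi}(\nu_z-1)
  =\frac{nd}{w_\xi}-\bigl|\{z\in D:j(z)=\xi\}\bigr|\le n\,\delta(\xi).
\end{equation}
The ramification indices on~$\bar D$ are the same as those on~$D$.

Let $\rho$ be the rank of $\Ecal(\Qbar(U'))$. By
Proposition~\ref{proposition:extend}, there are sections
$P_1,\dots,P_\rho\in M(O)$ that are independent modulo $pM(O)$. By
Lemma~\ref{lemma:lifting}(b), their reductions are independent modulo
$pE(k(\bar D))$.

Every element of $\ker\theta$ lies in $(p)+(T_1,\dots,T_r)^2$. Its
constant term has valuation at least $\min v(t_i)>1$, so that term is
divisible by~$p^2$. It follows from~\eqref{eqn:ideal} and
Lemma~\ref{lemma:lifting}(a) that each~$\bar P_l$ lifts to $M(W_2)$,
and to $M(k[T_i]/(T_i^2))$ for every~$i$.

By~\eqref{eqn:ramification} and the hypothesis $\delta(\xi_i)<d/12$,
Proposition~\ref{proposition:motion}(a) applies for every~$i$. Then
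Proposition~\ref{proposition:classes}(a) shows that the classes
$\cl(\bar P_l)$ vanish above $\bar a_1,\dots,\bar a_r$, and
Proposition~\ref{proposition:classes}(b) shows that they are linearly
independent. So $\rho$ is at most the length of the remaining part
of~$\Tcal$. Using~\eqref{eqn:ramification} again, we obtain
$$
  \rho\le n\sum_{\xi\notin\{\xi_1,\dots,\xi_r\}}\delta(\xi),
$$
which is the stated bound. The last assertion follows because
adjoining $\Ecal[4]$ to a prime-to-$p$ cover gives another
prime-to-$p$ cover.
\end{proof}

\begin{remark}
\label{remark:sharp}
The inequality $\delta(\xi_i)<d/12$ must be strict. Take
$y^2=x(x-1)(x-t)$ over the curve $s^2=t-b$, where
$j(b)\ne0,1728,\infty$, and let $S$ be the set of points above
$t=0,1,\infty$. Then $d=12$, and the only nonzero value of~$\delta$ is
$\delta(j(b))=1$. For every such~$b$ there is a section
$(b,\sqrt{b(1-b)}\,s)$. It has infinite order, because its field of
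definition is ramified over the place $t=b$ of good reduction. The
same example shows that the second branch point $b'\in U$ is needed in
Theorem~\ref{theorem:twist}.
\end{remark}

We now justify the claims about independent ramification that were
made in the introduction.

\begin{lemma}
\label{lemma:dense}
Fix $a_1,\dots,a_r\in W$. The tuples $(t_i)$ for which the numbers
$a_i+t_i$ are independently ramified form an open dense subset of
$\{t\in\KK^r:v(t_i)>1\}$. This subset contains every tuple with
$v(t_i)=1+i/(r+1)$.
\end{lemma}
\begin{proof}
Let $t^0$ be a point of the polydisc, defined over a finite extension
of $W[1/p]$ with value group $\epsilon\mathbb Z$. Let $N\ge1$ be an
integer, and suppose that $v(t_i-t_i^0)=(N+i/(r+1))\epsilon$. If
$G\in R$ vanishes at~$t$, then
$$
  v\Bigl(G(t^0)+\sum_i\partial_iG(t^0)\,(t_i-t_i^0)\Bigr)>2N\epsilon.
$$
The nonzero terms have distinct valuations modulo~$\epsilon\mathbb Z$,
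so each term has valuation greater than~$2N\epsilon$. Hence
$v(\partial_iG(t^0))>0$, and $p$ divides $\partial_iG(0)$ as well
as~$G(0)$. Taking $N$ large proves density. Taking $t^0=0$ and
$N=\epsilon=1$ proves the last assertion.

For openness, let $t$ belong to the subset. The ring
$B=W[t_1,\dots,t_r]$ is finite over~$W$, so its elements of
sufficiently large valuation lie in~$pB$. If $t'$ is close enough
to~$t$, then $G(t')=0$ implies that $G(t)\in pB$. In that case $G$ is
congruent modulo~$p$ to a series vanishing at~$t$, and so it lies in
$(p)+(T_1,\dots,T_r)^2$.
\end{proof}

\section{The Rank of a Quadratic Twist}
\label{section:twist}

In Theorem~\ref{theorem:twist} only one branch point moves, but it
moves to high order. Proposition~\ref{proposition:motion}(b) then
forces a section to have high contact with the zero section. We bound
this contact by means of Manin's map.

We keep the notation of Section~\ref{section:setup} and write a prime
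for $d/d\lambda$. For a point $P=(x,y)\notin E[2]$, put
\begin{equation}
  \label{eqn:manin}
  \mu(P)=\frac{y}{2(x-\lambda)^2}
   +\Bigl(\frac{\lambda(1-\lambda)x'}{y}\Bigr)'
   +\frac{\lambda(1-\lambda)x'}{2(x-\lambda)y}.
\end{equation}
Over~$\CC$, this is the result of applying the Picard--Fuchs operator
$\frac d{d\lambda}\lambda(1-\lambda)\frac d{d\lambda}-\frac14$ to the
integral $\int_0^Pdx/y$; see~\cite{Manin}. The formula also makes
sense on~$\bar D$. Let $\Ram$ be the ramification divisor of~$\kappa$
away from the cusps.

\begin{lemma}
\label{lemma:manin}
Let $P\in M(O)$, and suppose that $\bar P\notin pE(k(\bar D))$. Then
$\mu(\bar P)\,d\lambda\otimes dx/y$ is a nonzero global section of
$\Omega^1_{\bar D}\otimes\omega(2\,\Ram)$.
\end{lemma}
\begin{proof}
We first bound the poles in characteristic zero, working over~$\CC$.
Away from the cusps, $\int_0^Pdx/y$ is locally holomorphic. So
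$\mu(P)\,d\lambda$ is regular where $\kappa$ is unramified. Where the
ramification index is $\nu\ge2$, it has a pole of order at most
$\nu\le2(\nu-1)$.

At a cusp with local coordinate~$s$, we use the Tate uniformization,
with parameter~$q$ and canonical differential~$\omega_0$. Write
$dx/y=\varpi\,\omega_0$, let $G$ be the unit that corresponds to~$P$,
and put $\vartheta=q\,d/dq$. The Picard--Fuchs operator kills $\varpi$
and $\varpi\log q$, and the integral is $\varpi\log G$. Hence
\begin{equation}
  \label{eqn:tate}
  \mu(P)=\lambda(1-\lambda)\,\varpi\,(q'/q)^2\,
   \vartheta(\vartheta G/G).
\end{equation}
By the Wronskian identity, $\lambda(1-\lambda)\varpi^2q'/q$ is
constant. So $\mu(P)\,d\lambda\otimes dx/y$ is a constant multiple of
$d(\vartheta G/G)\otimes\omega_0$, which is regular at the cusp.

Since $\bar P\notin E[2]$, formula~\eqref{eqn:manin} shows that
$\mu(P)$ is regular at the generic point of~$\bar D$, with reduction
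$\mu(\bar P)$. The scheme~$\Dcal_O$ is normal, so the bound on the
poles passes to the special fiber.

Suppose that $\mu(\bar P)=0$. The Tate uniformization is defined over
$O[[s]]$, with $G\in O[[s]]^\times$, so we may
reduce~\eqref{eqn:tate}. The factors preceding the last one have
nonzero reductions, because the order of~$q$ is prime to~$p$. Hence
$\vartheta\bar G/\bar G=c^p$ for some $c\in k((s))$, that is,
$\dlog\bar G=c^p\dlog\bar q$. Applying the Cartier operator gives
$c=c^p$. Regarding $c$ as an integer, we see that $\bar G\bar q^{-c}$
is a $p$th power. So $\bar P$ is divisible by~$p$ over $k((s))$, which
is a separable extension of~$k(\bar D)$. This contradicts
Lemma~\ref{lemma:separable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:twist}]
Let $U'\to U$ be a prime-to-$p$ cover of degree~$n$. We may enlarge it
so that $\Ecal[4]$ is rational. Let $D$ be the smooth projective curve
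with function field $\Qbar(U')(\sqrt f)$, and let $\iota$ be its
involution over~$U'$. It has $n$ fixed points above~$b$ and $n$ fixed
points above~$b'$. We are in the situation of
Section~\ref{section:setup}, with $\Sigma=\Sigma_0\cup\{\infty\}$,
$r=1$ and $\xi_1=j(b)$. Since $\xi_1\notin\Sigma_0$, the only ramified
points of~$D$ above~$\xi_1$ are the $n$ points above~$b$, and they
have index~$2$.

Suppose that $\Ecal^f(\Qbar(U'))$ has positive rank. By
Proposition~\ref{proposition:extend}, there is a section $P\in M(O)$
of infinite order with $P\circ\iota=-P$. The group $M(O)$ is finitely
generated, and it has no $p$-torsion by Lemma~\ref{lemma:separable}.
So after dividing by a power of~$p$ we may assume that
$P\notin pM(O)$. After doubling, we may also assume that $P$ vanishes
at the fixed points of~$\iota$. By Lemma~\ref{lemma:lifting}(b), we
have $\bar P\notin pE(k(\bar D))$.

The kernel of $\theta:W[[T]]\to O$ is generated by the minimal
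polynomial of~$t_1$. By~(ii), this polynomial is divisible by~$T^e$
modulo~$p$. So~\eqref{eqn:ideal} shows that $\bar P$ lifts to
$M(k[T]/(T^e))$, and Proposition~\ref{proposition:motion}(b) applies.
At each of the $n$ ramified points~$z$ above~$\bar a$, the
coordinates~$x$ and~$y$ of~$\bar P$ therefore have poles of orders
$2h$ and~$3h$, for some $h\ge2e-1$.

The derivation $d/d\lambda$ lowers orders at~$z$ by at most~$2$.
So~\eqref{eqn:manin} shows that $\mu(\bar P)$ has order at least $h-4$
at~$z$. Both $d\lambda$ and $\Ram$ have multiplicity~$1$ there. Hence
the nonzero section in Lemma~\ref{lemma:manin} vanishes to order at
least $2e-2$ at each of these $n$ points, and
$$
  n(2e-2)\le 2g_D-2+\deg\omega+2\deg\Ram,
$$
where $g_D$ is the genus of~$D$.

Let $c_D$ be the number of cusps of~$D$. The Hurwitz formula, applied
to~$\kappa$ and to $D\to C$, gives
$$
  2\deg\omega+\deg\Ram=2g_D-2+c_D\le2n(2g-2+|S|)+2n.
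$$
It follows that
$$
  n(2e-2)\le3(2g_D-2+c_D)\le6n(2g-1+|S|).
$$
The degree~$n$ cancels, and we obtain $e\le6g+3|S|-2$. This
contradicts the definition of~$e$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cox}
D.~Cox, The Noether--Lefschetz locus of regular elliptic surfaces with
section and $p_g\ge2$, \emph{Amer. J. Math.} \textbf{112} (1990).

\bibitem{DI}
P.~Deligne and L.~Illusie, Rel\`evements modulo $p^2$ et
d\'ecomposition du complexe de de Rham, \emph{Invent. Math.}
\textbf{89} (1987).

\bibitem{DT}
P.~Dolce and F.~Tropeano, Mordell--Weil groups over unramified abelian
extensions of function fields, arXiv:2612.22835.

\bibitem{Ellenberg}
J.~Ellenberg, Selmer groups and Mordell--Weil groups of elliptic
curves over towers of function fields, \emph{Compos. Math.}
\textbf{142} (2006).

\bibitem{EJ}
A.-S.~Elsenhans and J.~Jahnel, The Picard group of a K3 surface and
its reduction modulo~$p$, \emph{Algebra Number Theory} \textbf{5}
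(2011).

\bibitem{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental
\textup{(}SGA~1\textup{)}}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Manin}
Yu.~Manin, Rational points on algebraic curves over function fields,
\emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{27} (1963).

\bibitem{MP}
D.~Maulik and B.~Poonen, N\'eron--Severi groups under specialization,
\emph{Duke Math. J.} \textbf{161} (2012).

\bibitem{Ogus}
A.~Ogus, Supersingular K3 crystals, \emph{Ast\'erisque} \textbf{64}
(1979).

\bibitem{Pal}
A.~P\'al, Hodge theory and the Mordell--Weil rank of elliptic curves
over extensions of function fields, arXiv:1212.0965.

\bibitem{Raynaud}
M.~Raynaud, ``$p$-torsion'' du sch\'ema de Picard,
\emph{Ast\'erisque} \textbf{64} (1979).

\bibitem{Shioda}
T.~Shioda, On elliptic modular surfaces, \emph{J. Math. Soc. Japan}
\textbf{24} (1972).

\bibitem{Silverman}
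J.~H.~Silverman, The rank of elliptic surfaces in unramified abelian
towers, \emph{J. Reine Angew. Math.} \textbf{577} (2004);
arXiv:math/0305028.

\bibitem{Ulmer}
D.~Ulmer, Rational curves on elliptic surfaces, \emph{J. Algebraic
Geom.} \textbf{26} (2017).

\bibitem{Voloch}
J.~F.~Voloch, Explicit $p$-descent for elliptic curves in
characteristic~$p$, \emph{Compositio Math.} \textbf{74} (1990).

\end{thebibliography}

\end{document}
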